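\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Axisymmetric Euler-$\alpha$ Equations without Swirl]
{Axisymmetric Euler-$\alpha$ Equations without Swirl: Uniqueness for Radon
Measures and Finite Time Blow-up below $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional axisymmetric Euler-$\alpha$ equations without
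swirl in terms of $\xi=q^\theta/r$, where $q$ is the unfiltered vorticity. There
is a unique global solution whenever $\xi_0$ is a finite Radon measure, of any
sign and support. This settles the uniqueness question left open by Jiu, Niu,
Titi and Xin, and lowers the exponent in their condition $\xi_0\in L^p_c$ from
$p>\frac32$ to $p\ge1$. The new range is optimal: we construct a finite energy
solution with $\xi_0\in L^p_c$ for all $p<1$, and with velocity in $C^{1,\beta}$
for all $\beta<1$, which blows up in finite time. Its datum is odd in $z$ and is
bounded by $|z|^{-1}$ times a power of a logarithm. Without the logarithm, such
data give global solutions.
\end{abstract}

\maketitle

\section{Introduction}

Holm, Marsden and Ratiu \cite{HMR} derived the Euler-$\alpha$ equations as a
model for the mean motion of an ideal fluid. They coincide with the equations of
an inviscid second-grade fluid, and in $\R^3$ they read
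\begin{equation}\label{EA}
\left\{
\begin{aligned}
&\partial_t v+u\cdot\nabla v+\sum_j v_j\nabla u_j+\nabla P=0,\\
&v=(1-\alpha^2\Delta)u,\qquad \dv u=0,\\
&u(0,x)=u_0(x).
\end{aligned}
\right.
\end{equation}
Here $\alpha>0$ is a fixed length. The unfiltered vorticity $q=\curl v$ obeys
\[
\partial_tq+u\cdot\nabla q=q\cdot\nabla u .
\]
For an axisymmetric flow without swirl one has $q=r\xi e_\theta$, and this
equation reduces to
\begin{equation}\label{transport}
\partial_t\xi+u\cdot\nabla\xi=0 .
\end{equation}

Local well-posedness of \eqref{EA} for regular data is proved in \cite{MRS},
\cite{Bu}, and a continuation criterion is given in \cite{HL}. Weak solutions of
low regularity need not conserve energy \cite{BN}. In the plane, Oliver and
Shkoller \cite{OS} showed that the problem is globally well posed when $q_0$ is a
finite measure. For axisymmetric flows without swirl, Busuioc and Ratiu \cite{BR}
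obtained global solutions for a class of $H^3$ data with $\xi_0\in L^2$. The work
closest to ours is that of Jiu, Niu, Titi and Xin \cite{JNTX}. They proved global
existence and uniqueness for $\xi_0\in L^p_c(\R^3)$, $p>\frac32$, where the
subscript indicates compact support. For a compactly supported measure $\xi_0$
they proved global existence and left uniqueness open.

Much more is known about singularities when $\alpha=0$. Elgindi \cite{E}
constructed swirl-free $C^{1,\beta}$ solutions of the Euler equations that blow
up, for small $\beta$. C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} gave a
different construction, by a cascade of vortex rings. The optimal range
$\beta<\frac13$ was recently reached by Shkoller \cite{S}, Chen \cite{Ch}, Shao,
Wei, Zhang and Zhang \cite{SWZZ}, and Bang and Cheskidov \cite{BC}. For
$\alpha>0$ we know of no earlier example of a finite energy $C^{1,\beta}$ solution
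that becomes singular.

In this paper we determine how far the theory of \cite{JNTX} extends. We first
prove global existence and uniqueness for every finite measure $\xi_0$. The
velocity is Lipschitz if $\xi_0\in L^p_c$ with $p>1$, and it stays in
$H^2\cap W^{2,p}$, $p>3$, if it starts there. The point is to integrate the kernel
around each vortex ring before estimating it. The result is log-Lipschitz,
uniformly in the radius of the ring, so that the planar method of \cite{OS}
applies.

We then show that solutions can blow up when $\xi_0$ fails to be integrable by a
power of a logarithm. The initial velocity in our example belongs to $C^{1,\beta}$
for every $\beta<1$. A layer of vorticity of infinite total circulation, lying
along the plane $z=0$, is drawn towards the origin and lifted along the axis. It
sustains a strain of size $\log^2(1/|x|)$, which contracts a disc to a point in
finite time.

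Several ideas in this construction have precedents. The splitting of the velocity
into a hyperbolic strain and a smaller remainder is due to Kiselev and
\v{S}ver\'ak \cite{KS}; see also \cite{E}. Outer rings drive inner ones in
\cite{CMZ}, \cite{BC}, and a lower barrier moving towards a hyperbolic point is
used in \cite{KRYZ}. The self-similar profiles of \cite{SWZZ} are found by
Schauder's theorem, in a class defined by a global upper bound and a lower bound
in a sector. The device used here is to prescribe a time-dependent obstacle and to
take for $\xi$ the smallest solution of \eqref{transport} lying above it. The
lower bound that causes the blow-up then holds by definition, and the task is to
show that the resulting initial datum is regular.

Section 2 contains the definitions and the statements. The proofs occupy
Section 3.

\section{Main results}

Replacing $u(t,x)$ by $\alpha^{-1}u(t,\alpha x)$, we assume that $\alpha=1$. We use
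cylindrical coordinates $(r,\theta,z)$, with $e_\theta=(-x_2,x_1,0)/r$. A field is
axisymmetric without swirl if it has the form $u_r(r,z)e_r+u_z(r,z)e_z$. Such a
field is tangent to the plane $x_2=0$, which we identify with $\R^2$. Put
$\Pi=\{(r,z):r>0\}$ and
\[
\omega(\delta)=\delta\log(e+1/\delta),\qquad
\|f\|_{LL}=\|f\|_{L^\infty}+\sup_{x\ne x'}\frac{|f(x)-f(x')|}{\omega(|x-x'|)} .
\]

The fundamental solution of $-\Delta(1-\Delta)$ is $G(x)=g(|x|)$, where
\begin{equation}\label{g}
g(d)=\frac{1-e^{-d}}{4\pi d}=\frac1{4\pi}\int_0^1e^{-\tau d}\,d\tau .
\end{equation}
For $y=(a,b)\in\Pi$ let $C_y$ be the circle $\{r=a,\ z=b\}$. A vortex ring of unit
circulation on $C_y$ induces the velocity
\[
U(x;y)=\int_{C_y}\nabla G(x-\zeta)\times e_\theta(\zeta)\,dl(\zeta).
\]
Let $M(\Pi)$ be the space of finite signed Radon measures on $\Pi$, with the total
variation norm. For $\mu\in M(\Pi)$ define a vector measure $q_\mu$ on $\R^3$ and a
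velocity $\cU[\mu]=\curl(G*q_\mu)$ by
\[
\int\psi\cdot dq_\mu=\int_\Pi\int_{C_y}\psi\cdot e_\theta\,dl\,d\mu(y),\qquad
\cU[\mu](x)=\int_\Pi U(x;y)\,d\mu(y).
\]
The field $\cU[\mu]$ is divergence free and axisymmetric without swirl, and
$\curl(1-\Delta)\cU[\mu]=q_\mu$. If $\mu=r\xi\,drdz$, then $q_\mu=r\xi e_\theta$ and
$\|\xi\|_{L^1(\R^3)}=2\pi\|\mu\|$. Thus $\mu\in M(\Pi)$ is the condition that
$q^\theta/r$ be a finite measure on $\R^3$.

As in \cite[Definition 2.2]{JNTX}, the weak form of \eqref{EA} on $[0,T)$ is
\begin{multline}\label{weak}
\int_0^T\!\!\int_{\R^3}\Big[u\cdot(1-\Delta)\partial_t\varphi
+v\cdot(u\cdot\nabla)\varphi
+\sum_{i,k}\partial_i\varphi_k\,\partial_i\partial_ku\cdot u\Big]dxdt\\
=-\int_{\R^3}u_0\cdot(1-\Delta)\varphi(0)\,dx
\end{multline}
for all divergence free $\varphi\in C_c^\infty([0,T)\times\R^3)$.

\begin{defn}[Measure solutions]
A measure solution on $[0,T)$ with datum $\mu_0\in M(\Pi)$ is a field
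$u(t)=\cU[\mu_t]$ that satisfies \eqref{weak} with $u_0=\cU[\mu_0]$, where
$t\mapsto\mu_t\in M(\Pi)$ is weakly-$*$ measurable and bounded on $[0,S]$ for every
$S<T$.
\end{defn}

\begin{defn}[Strong solutions]
A strong solution on $[0,T)$ is a divergence free field that satisfies
\eqref{weak} and, for some $p\in(3,\infty)$, belongs to
$L^\infty(0,S;H^2\cap W^{2,p})$ for every $S<T$. No symmetry is assumed.
\end{defn}

\begin{rem}
The solutions constructed in \cite{JNTX} are measure solutions, since the
approximations used there have uniformly bounded mass and support. A strong
solution has finite energy, is continuous in time with values in $C^{1,\beta}$ for
$\beta<1-3/p$, and is determined by $u_0$; see Lemma \ref{strong}.
\end{rem}

We shall also consider data of infinite mass. For $m\ge0$, let $\cO_m$ be the set
of compactly supported axisymmetric functions $\xi_0$, odd in $z$, such that for
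some constant $C$
\begin{equation}\label{Om}
|\xi_0|\le C|z|^{-1}(1+|\log|z||)^m .
\end{equation}
Note that $\cO_m\subset L^p_c(\R^3)$ for all $0<p<1$. With $\mathbb P$ the Leray
projector, the velocity of $\xi_0\in\cO_m$ is
\begin{equation}\label{u0}
u_0=(1-\Delta)^{-1}\mathbb Pw_0,\qquad
w_0=re_r\int_{-\infty}^{-|z|}\xi_0(r,z')\,dz' .
\end{equation}
Indeed, $\curl v_0=\curl w_0=r\xi_0e_\theta$, understood as a principal value at
$z=0$. The field $w_0$ has compact support and
$|w_0|\le C(1+|\log|z||)^{m+1}$. Consequently
\begin{equation}\label{u0reg}
u_0\in\bigcap_{1<p<\infty}W^{2,p}(\R^3)\subset\bigcap_{0<\beta<1}C^{1,\beta}(\R^3).
\end{equation}

We can now state the results.

\begin{thm}\label{T1}
For every $\mu_0\in M(\Pi)$ and every $T\in(0,\infty]$ there is exactly one measure
solution on $[0,T)$. It satisfies $\|u(t)\|_{LL}\le C\|\mu_0\|$ with an absolute
constant $C$. Its flow $X(t)$ consists of volume preserving homeomorphisms of
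$\R^3$, and $\mu_t=X(t)_\#\mu_0$.
\end{thm}

\begin{thm}\label{T2}
Let $u$ be the global solution given by Theorem \ref{T1}.
\begin{enumerate}
\item[(i)] If $\mu_0=r\xi_0\,drdz$ with $\xi_0\in L^p_c(\R^3)$ and $p>1$, then
$u\in C([0,\infty);C^1_b(\R^3))$.
\item[(ii)] If $u_0\in H^2\cap W^{2,p}$ with $3<p<\infty$, then $u$ is a global strong
solution, with the same $p$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
For every $\xi_0\in\cO_0$ there is a global strong solution with the initial
velocity \eqref{u0}.
\end{thm}

\begin{thm}\label{T4}
There is an absolute constant $m>0$ with the following property. For every $T>0$
there is $\xi_0\in\cO_m$, vanishing near the axis, such that the strong solution
with the initial velocity \eqref{u0} exists on $[0,T)$, belongs to
$L^\infty(0,S;W^{2,p})$ for all $S<T$ and $1<p<\infty$, and satisfies
\begin{equation}\label{rate}
\frac{c}{(T-t)^2}\le\|\nabla u(t)\|_{L^\infty}\le\frac{C}{(T-t)^2},\qquad 0\le t<T,
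\end{equation}
for some $c,C>0$. Moreover, there is a disc in the plane $z=0$ whose image under
$X(t)$ lies in the ball $\{|x|\le e^{-c/(T-t)}\}$ for all $t<T$.
\end{thm}

\begin{rem}
In Theorem \ref{T4} the flow cannot be continued to time $T$ as a family of
homeomorphisms. Hence the condition $\xi_0\in L^p_c$ guarantees a global flow of
homeomorphisms if and only if $p\ge1$. For odd compactly supported data, the bound
$|\xi_0|\le C|z|^{-s}$ guarantees global regularity for $s=1$ and for no $s>1$. We
have not optimized $m$, and we make no claim about smooth data with swirl or
without symmetry.
\end{rem}

\section{Proof of the Main Results}

We begin with the kernel. Put $h(d)=-g'(d)/d$. By \eqref{g}, $g$ is smooth on
$[0,\infty)$ with $g'<0<g''$, and
\begin{gather}
|\nabla^kG(x)|\le C|x|^{1-k}(1+|x|)^{-2},\qquad 1\le k\le4,\label{Gk}\\
0<-h'(d)\le Cd^{-2}\quad(d>0),\qquad -h'(d)\ge cd^{-2}\quad(0<d\le1).\label{h}
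\end{gather}
We use repeatedly that every circle satisfies
\begin{equation}\label{arc}
\operatorname{length}\big(C_y\cap B(x,\delta)\big)\le2\pi\delta,
\qquad x\in\R^3,\ \delta>0 .
\end{equation}
Extend $U$ to all $y\in\R^2$ by $U(x;0,b)=0$ and $U(x;-a,b)=U(x;a,b)$.

\begin{lem}\label{kernel}
There is an absolute constant $C$ such that $|U|\le C$ and
\begin{gather}
|U(x;y)-U(x';y')|\le C\omega(|x-x'|+|y-y'|),\label{ULL}\\
|\nabla_xU(x;y)|\le C\log\big(e+1/\dist(x,C_y)\big).\label{Ugrad}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{arc} and a dyadic decomposition in $|x-\zeta|$,
\[
\int_{C_y}\frac{dl}{(1+|x-\zeta|)^2}\le C,\qquad
\int_{C_y\setminus B(x,\delta)}\frac{dl}{|x-\zeta|(1+|x-\zeta|)^2}
\le C\log(e+1/\delta).
\]
With \eqref{Gk}, this gives $|U|\le C$ and \eqref{Ugrad}. If
$|\tau(\zeta)|\le\delta$ on $C_y$, then
\begin{equation}\label{shift}
\int_{C_y}|\nabla G(x-\zeta+\tau(\zeta))-\nabla G(x-\zeta)|\,dl\le C\omega(\delta).
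\end{equation}
To see this, use \eqref{arc} and the boundedness of $\nabla G$ in $B(x,2\delta)$,
and the mean value theorem outside that ball. A constant $\tau$ gives \eqref{ULL}
for $y=y'$. To vary $y$, let $a\ge a'\ge0$, and let $\zeta\in C_y$ and
$\zeta'\in C_{y'}$ have the same angle $\theta$, so that $|\zeta-\zeta'|=|y-y'|$.
Then
\begin{align*}
U(x;y)-U(x;y')={}&\int_0^{2\pi}[\nabla G(x-\zeta)-\nabla G(x-\zeta')]
\times e_\theta\,a\,d\theta\\
&+(a-a')\int_0^{2\pi}\nabla G(x-\zeta')\times e_\theta\,d\theta .
\end{align*}
The first term is controlled by \eqref{shift}, and the second by $C|y-y'|$.
\end{proof}

In particular $\|\cU[\mu]\|_{LL}\le C\|\mu\|$, and $\cU[\mu]$ tends to zero at
infinity by dominated convergence. Also $\nabla^2\cU[\mu]$ is uniformly locally
integrable, by \eqref{arc} and because $\nabla^3G\in L^1$. So \eqref{weak} is
meaningful for measure solutions. We note that
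\begin{equation}\label{liouville}
q_\mu=\curl w,\quad w\in L^p,\quad 1<p<\infty
\quad\Longrightarrow\quad \cU[\mu]=(1-\Delta)^{-1}\mathbb Pw .
\end{equation}
Indeed, the difference of the two fields is divergence free and curl free, hence
harmonic, and it lies in $C_0+L^p$.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: reduction to the plane.} We claim that for $u(t)=\cU[\mu_t]$ the
identity \eqref{weak} is equivalent to
\begin{equation}\label{cont}
\int_0^T\!\!\int_\Pi(\partial_tf+u_r\partial_rf+u_z\partial_zf)\,d\mu_t\,dt
=-\int_\Pi f(0)\,d\mu_0
\end{equation}
for all $f\in C_c^\infty([0,T)\times\R^2)$. For a smooth divergence free $u$,
integration by parts gives
\begin{equation}\label{nonlin}
\begin{split}
\int\Big[v\cdot(u\cdot\nabla)\varphi
+\sum_{i,k}\partial_i\varphi_k\,\partial_i\partial_ku\cdot u\Big]dx
&=\int v\cdot(u\cdot\nabla\varphi-\varphi\cdot\nabla u)\,dx\\
&=\int\varphi\cdot(u\times q)\,dx .
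\end{split}
\end{equation}
By mollification, the first and last expressions also agree for $u=\cU[\mu]$, which
is continuous and belongs to $W^{2,1}_{loc}$. The admissible $\varphi$ are exactly
the fields $\curl\psi$ with $\psi\in C_c^\infty([0,T)\times\R^3)$. For such a field
put $f(t,y)=\int_{C_y}\psi\cdot e_\theta\,dl$; this function extends smoothly and
evenly to $y\in\R^2$. We have
\[
\int_{C_y}\varphi_z\,dl=\partial_rf,\qquad \int_{C_y}\varphi_r\,dl=-\partial_zf,
\qquad u\times e_\theta=u_re_z-u_ze_r .
\]
So \eqref{weak} for $\varphi$ is \eqref{cont} for $f$, and \eqref{cont} implies
\eqref{weak}.

Conversely, the choice $\psi=fe_\theta/(2\pi r)$ gives \eqref{cont} for every $f$
that vanishes near $r=0$. Fix, for the rest of the paper, a smooth nonincreasing
$\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let
$\chi_n(r)=\chi(\log\log(1/r)-n)$ for $0<r<1$, and $\chi_n(r)=1$ for $r\ge1$. As
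$u_r=0$ on the axis, $|u_r|\le C\|\mu_t\|\omega(r)$. Therefore $u_r\chi_n'$ is
bounded uniformly in $n$, and it tends to zero at each point of $\Pi$. Applying
\eqref{cont} to $f\chi_n$ and using dominated convergence proves the claim.

\emph{Step 2: existence.} Consider the equation
\begin{equation}\label{ODE}
X(t,x)=x+\int_0^t\!\!\int_\Pi U\big(X(s,x);X(s,y)\big)\,d\mu_0(y)\,ds
\end{equation}
for $X(t)-\mathrm{id}$ in the Banach space $C_b(\R^2;\R^2)$. By Lemma \ref{kernel},
this is an ordinary differential equation whose right side is bounded and has the
modulus of continuity $C\|\mu_0\|\omega$. Since
$\int_0^1d\delta/\omega(\delta)=\infty$, Osgood's theorem in Banach spaces
\cite[Theorem 3.2]{BCD} gives a unique global solution. The field
$u(t,x)=\int U(x;X(t,y))\,d\mu_0(y)$ is divergence free on $\R^3$ and satisfies
$\|u(t)\|_{LL}\le C\|\mu_0\|$. It therefore has a unique flow of volume preserving
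homeomorphisms, which restricts to $X$ on $\R^2$. The axis is invariant, so
$X(t)\Pi=\Pi$. The measures $\mu_t=X(t)_\#\mu_0$ satisfy $u(t)=\cU[\mu_t]$ and
\eqref{cont}.

\emph{Step 3: uniqueness.} We use the theorem of Ambrosio and Bernard \cite{AB}. It
states that if a vector field on $(0,S)\times\R^d$ is bounded and has an Osgood
modulus of continuity in space, uniformly in time, then every solution of its
continuity equation by signed measures of bounded total variation is the
push-forward of the initial measure by the flow. By Step 1 and Lemma \ref{kernel},
this applies to any measure solution. Its flow thus solves \eqref{ODE}, and
coincides with the flow of Step 2.
\end{proof}

The remaining proofs need two facts about strong solutions.

\begin{lem}\label{strong}
Strong solutions with the same initial velocity coincide. A sequence of strong
solutions that is bounded in $L^\infty(0,S;H^2\cap W^{2,p})$, $p>3$, has a
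subsequence converging in $C([0,S];C^1_{loc})$ to a strong solution.
\end{lem}

\begin{proof}
By the first equality in \eqref{nonlin} and density,
\begin{equation}\label{H1}
\frac d{dt}(u,\varphi)_{H^1}=\int v\cdot(u\cdot\nabla\varphi-\varphi\cdot\nabla u)\,dx
\end{equation}
for all divergence free $\varphi\in H^1$. Hence
$\|\partial_tu\|_{H^1}\le C\|u\|_{H^2}\|u\|_{W^{1,\infty}}$. By interpolation, $u$
is H\"older continuous in time with values in $C^{1,\beta}$, $\beta<1-3/p$. The
Arzel\`a--Ascoli theorem gives the compactness, and one can pass to the limit in
\eqref{H1} because $v$ converges weakly.

Let $w=u-\tilde u$ be the difference of two strong solutions. The field
$u\cdot\nabla w-w\cdot\nabla u$ is unchanged when $u$ is replaced by $\tilde u$. So
\eqref{H1} and an integration by parts give
\begin{align*}
\frac12\frac d{dt}\|w\|_{H^1}^2
&=\int(w-\Delta w)\cdot(u\cdot\nabla w-w\cdot\nabla u)\,dx\\
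&\le C\big(\|\nabla u\|_{L^\infty}+\|\nabla^2u\|_{L^3}\big)\|w\|_{H^1}^2 ,
\end{align*}
where we used $H^1\subset L^6$. Gronwall's inequality yields uniqueness.
\end{proof}

The next lemma combines Weber's formula (see \cite{Co}) with a logarithmic
inequality in the manner of \cite{BKM}. Its constant does not depend on
$\|\mu_0\|$.

\begin{lem}\label{persist}
Let $u$ be a measure solution with $u_0\in W^{2,p}$, $3<p<\infty$. Suppose that
$\|u_0\|_{W^{2,p}}\le\Lambda$ and $\|u(t)\|_{LL}\le\Lambda$ on $[0,S]$. If
$1<\nu<\infty$ and $u_0\in W^{2,\nu}$, then
\[
\|u(t)\|_{W^{2,\nu}}\le C(p,\nu,S,\Lambda)\|u_0\|_{W^{2,\nu}},\qquad 0\le t\le S .
\]
\end{lem}

\begin{proof}
Let $\phi_\epsilon$ be a standard radial mollifier. The kernel
$U^\epsilon=\phi_\epsilon*_xU$ is bounded and satisfies \eqref{ULL}, uniformly in
$\epsilon$, and $|U^\epsilon-U|\le C\omega(\epsilon)$. Solving \eqref{ODE} with
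$U^\epsilon$ gives the flow $X^\epsilon$ of the field
$u^\epsilon=\phi_\epsilon*\cU[\mu^\epsilon_t]$, where
$\mu_t^\epsilon=X^\epsilon(t)_\#\mu_0$. By Osgood's lemma, $X^\epsilon\to X$ and
$u^\epsilon\to u$ uniformly for $t\le S$.

The map $Z=X^\epsilon(t)$ is a smooth volume preserving diffeomorphism of $\R^3$
that takes $C_y$ onto $C_{Z(y)}$. For a test field $\psi$ put
$Z^*\psi=(\nabla Z)^T\psi\circ Z$, so that
$\curl Z^*\psi=(\nabla Z)^{-1}(\curl\psi)\circ Z$. Then
\[
\int\psi\cdot dq_{\mu^\epsilon_t}=\int Z^*\psi\cdot dq_{\mu_0}
=\int v_0\cdot\curl Z^*\psi\,dx=\int w\cdot\curl\psi\,dx,
\]
where $w=(\nabla Z^{-1})^Tv_0\circ Z^{-1}$. By \eqref{liouville},
\begin{equation}\label{weber}
\|u^\epsilon(t)\|_{W^{2,\nu}}\le C_\nu e^{V^\epsilon(t)}\|u_0\|_{W^{2,\nu}},
\qquad V^\epsilon(t)=\int_0^t\|\nabla u^\epsilon\|_{L^\infty}\,ds .
\end{equation}
Comparing a derivative with a difference quotient of step $\delta$ gives
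\[
\|\nabla f\|_{L^\infty}\le C\|f\|_{LL}\log(e+1/\delta)
+C_p\delta^{1-3/p}\|f\|_{W^{2,p}},
\]
and therefore
\begin{equation}\label{log}
\|\nabla f\|_{L^\infty}\le C_p(1+\|f\|_{LL})\log(e+\|f\|_{W^{2,p}}).
\end{equation}
Since $\|u^\epsilon\|_{LL}\le C\|\mu_0\|$, \eqref{weber} and \eqref{log} imply
$\frac d{dt}V^\epsilon\le C(1+V^\epsilon)$ with $C$ independent of $\epsilon$. So
$u^\epsilon$ is bounded in $L^\infty(0,S;W^{2,p})$, and by interpolation
$\nabla u^\epsilon\to\nabla u$ uniformly. Thus \eqref{weber} holds for $u$, with
$V=\int_0^t\|\nabla u\|_{L^\infty}ds$. Applying \eqref{log} to $u$ itself, we get
$V'\le C(p,\Lambda)(1+V)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In (i) we may assume $p<\infty$. The function $\xi(t)=\xi_0\circ X(t)^{-1}$ is
continuous in time with values in $L^p$, and on bounded time intervals it is
supported in a fixed ball. For $x\in\overline\Pi$, $\dist(x,C_y)$ is the planar
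distance $|x-y|$. So the right side of \eqref{Ugrad} belongs to
$L^{p'}(a\,dadb)$ on bounded sets, uniformly in $x$. By H\"older's inequality and
density, $\xi\mapsto\cU[r\xi\,drdz]$ is bounded from the axisymmetric $L^p$
functions on that ball into $C^1_b$. This proves (i). Part (ii) follows from
Theorem \ref{T1} and Lemma \ref{persist} with $\nu=2$ and $\nu=p$.
\end{proof}

From now on $\xi$ is odd in $z$. Then $u_r$ is even and $u_z$ is odd in $z$, and it
suffices to estimate $u$ at points $x$ with $z\ge0$. Let $(a,b)$ be the radial and
vertical coordinates of $\zeta\in\R^3$, and let $\bar\zeta$ be its reflection in
the plane $z=0$. We have
\begin{equation}\label{oddBS}
u(x)=\int_{b>0}[\nabla G(x-\zeta)-\nabla G(x-\bar\zeta)]\times q(\zeta)\,d\zeta,
\qquad q=a\xi e_\theta .
\end{equation}
For $k=1,2,3$,
\begin{equation}\label{oddG}
|\nabla^kG(x-\zeta)-\nabla^kG(x-\bar\zeta)|
\le C|x-\zeta|^{1-k}\min\Big\{1,\frac b{|x-\zeta|}\Big\}.
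\end{equation}
This follows from \eqref{Gk}, by the mean value theorem if $4b\le|x-\zeta|$, and
from $|x-\bar\zeta|\ge|x-\zeta|$ otherwise.

\begin{proof}[Proof of Theorem \ref{T3}]
We first show that every odd $\mu\in M(\Pi)$ satisfies
\begin{equation}\label{uz}
|\cU[\mu]_z|\le C\|\mu\|\,|z| .
\end{equation}
Let $b>0$, $d=|x-\zeta|$ and $\bar d=|x-\bar\zeta|$, so that $\bar d^2-d^2=4zb$ and
$\bar d\ge b$. The vertical component in \eqref{oddBS} involves only the horizontal
part of $\nabla G(x)=-h(|x|)x$. By \eqref{h},
\[
d\,|h(d)-h(\bar d)|\le C\frac{\bar d-d}{\bar d}\le C\frac{zb}{\bar d^2}.
\]
By \eqref{arc}, $\int_{C_y}\bar d^{-2}dl\le C/b$. Hence
$|U_z(x;a,b)-U_z(x;a,-b)|\le Cz$, which gives \eqref{uz}.

Let $u=u^n$ be the solution with the datum $\xi_0\mathbf 1_{\{|z|>1/n\}}$. By
\eqref{liouville} its initial velocity is given by \eqref{u0} for the truncated
datum, and it converges to $u_0$ in every $W^{2,p}$, $1<p<\infty$. By Theorem
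\ref{T2}, $u^n$ is a global strong solution. The constants below do not depend on
$n$. Let $\xi_0$ be supported in $\{|x|\le Y_0\}$ with $Y_0\ge1$, and put
\[
Y(t)=Y_0+\int_0^t\big(\|u\|_{L^\infty}+\|u_z/z\|_{L^\infty}\big)ds .
\]
At time $t$ the vorticity is supported in $\{|x|\le Y\}$, and the height of each
particle has changed by a factor between $e^{-Y}$ and $e^Y$.

Fix $t$ and write $u=u^\sharp+u^\flat$, where $u^\sharp$ is induced by the particles
that started in $\{|z|>e^{-7Y}\}$. These have total mass at most $CY$, so
\[
\|u^\sharp\|_{LL}+\|u^\sharp_z/z\|_{L^\infty}\le CY .
\]
The remaining vorticity satisfies $|z||q^\flat|\le CYe^Y$ and is supported in a set
of volume $\mathcal V\le CY^2e^{-6Y}$. For $k=1,2$, the integral of $|x-\zeta|^{-k}$
over such a set is at most $C\mathcal V^{1-k/3}$. By \eqref{oddG},
\[
\|u^\flat\|_{W^{1,\infty}}\le CYe^Y(\mathcal V^{2/3}+\mathcal V^{1/3})\le C .
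\]
Thus $Y'\le CY$ and $\|u^n(t)\|_{LL}\le CY(t)\le Ce^{Ct}$. By Lemma \ref{persist},
$u^n$ is bounded in $L^\infty(0,S;W^{2,p})$ for all $S$ and all $1<p<\infty$. Lemma
\ref{strong} completes the proof.
\end{proof}

We turn to the construction of a singularity. On the quadrant
$Q=\{r>0,\ z>0\}$ we use the variables
\[
\rho=\log\frac1{|x|},\qquad \sigma=\log\frac zr,\qquad \Psi=r^2z .
\]
They are related by
\begin{equation}\label{Theta}
3\rho=-\log\Psi-\Theta(\sigma),\qquad |\sigma|\le\Theta(\sigma)\le2|\sigma|+2,
\end{equation}
where $\Theta(\sigma)=\frac32\log(1+e^{2\sigma})-\sigma$. Write
$\rho_+=\max\{\rho,0\}$. For $L\ge1$ define an obstacle and a majorant by
\[
F_L=\frac{\rho_+}{|x|^3}\,\chi(|\sigma|)\,\chi(\rho-L),\qquad
H_L=\frac{8e\,(1+\rho_+)\,e^{|\sigma|/4}}{\Psi}\,\mathbf 1_{\{-1\le\rho\le L+5\}} .
\]
Then $F_L\in C_c(Q)$ and $F_L\le H_L$. Functions on $Q$ are extended oddly in $z$.
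The following lemma says that any vorticity between $F_L$ and $H_L$ induces a
nearly hyperbolic flow near the origin.

\begin{lem}\label{strain}
There are absolute constants $c_0,C_0>0$ and $N\ge1$ with the following property.
Let $L\ge1$, let $\xi$ be measurable with $F_L\le\xi\le H_L$ on $Q$, and define $u$
by \eqref{oddBS}. Put
\[
B_1=-\frac{u_r}r,\qquad B_2=\frac{u_z}{2z},\qquad \ell=\min\{1+\rho_+,L\}.
\]
Then \eqref{oddBS} converges absolutely, $\|u\|_{L^\infty}\le C_0$,
$\|\nabla u\|_{L^\infty}\le C_0L^2$, and on $Q$
\begin{equation}\label{Bup}
|B_1|,|B_2|\le C_0\ell^2,\qquad |B_1-B_2|\le C_0\ell .
\end{equation}
At the points where $\ell\ge N$,
\begin{equation}\label{Blow}
B_1,B_2\ge c_0\ell^2,\qquad 2|B_1-B_2|\le\tfrac18(B_1+2B_2).
\end{equation}
\end{lem}

\begin{proof}
For an integer $j$ with $-1\le j\le L+5$, put $\lambda=e^{-j}$, and let $u^j$ be the
velocity induced by the vorticity in the shell
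$\Sigma_j=\{\lambda/e<|\zeta|\le\lambda\}$. In the upper half of $\Sigma_j$ we have
$|q|\le C(j+2)e^{|\sigma|/4}/(ab)$, and so
\begin{align*}
|q|&\le C(j+2)\lambda^{-3/4}a^{-5/4}\quad\text{if }a\le b,\\
b|q|&\le C(j+2)\lambda^{-3/4}b^{-1/4}\quad\text{if }b\le a .
\end{align*}
By \eqref{oddG},
\begin{equation}\label{near}
\begin{split}
|\nabla u^j(x)|&\le C(j+2)\lambda^{-3/4}\int_{|\zeta|\le\lambda,\ b>0}
\Big(\frac{a^{-5/4}}{|x-\zeta|}+\frac{b^{-1/4}}{|x-\zeta|^2}\Big)d\zeta\\
&\le C(j+2).
\end{split}
\end{equation}
For the last step, scale to $\lambda=1$. The functions $a^{-5/4}$,
$|x-\zeta|^{-1}$, $b^{-1/4}$ and $|x-\zeta|^{-2}$ belong to $L^p$ of the unit
half-ball, uniformly in $x$, for $p$ less than $\frac85$, $3$, $4$ and $\frac32$
respectively. H\"older's inequality applies because $\frac58+\frac13<1$ and
$\frac14+\frac23<1$. These integrals also show that \eqref{oddBS} converges
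absolutely, and they justify its differentiation in the sense of distributions.
Next, $\int_{\Sigma_j}|b||q|\,d\zeta\le C(j+2)\lambda^2$, so \eqref{oddG} also gives
\begin{equation}\label{far}
|\nabla^ku^j(x)|\le C(j+2)\lambda^2\dist(x,\Sigma_j)^{-k-1},\qquad k=0,1,2 .
\end{equation}
Since $u^j(0)=0$, \eqref{near} and \eqref{far} imply $|u^j|\le C(j+2)e^{-j}$.
Summation over $j$ gives the bounds on $u$ and $\nabla u$.

By symmetry and incompressibility,
$\nabla u^j(0)=\operatorname{diag}(-\kappa_j,-\kappa_j,2\kappa_j)$ for some number
$\kappa_j$. On the axis,
$U_z(0,z;a,b)=2\pi a^2h\big(\sqrt{a^2+(z-b)^2}\big)$. Differentiating at $z=0$ and
adding the contribution of the reflected ring, we find
\[
\kappa_j=2\pi\int_{\Sigma_j\cap Q}\frac{|h'(|y|)|}{|y|}\,a^3b\,\xi(y)\,dadb\ge0 .
\]
By \eqref{near}, $\kappa_j\le C(j+2)$. If $1\le j\le L$, then
$\xi\ge F_L\ge j|y|^{-3}$ on $\Sigma_j\cap\{|\sigma|\le1\}$, and \eqref{h} gives
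$\kappa_j\ge cj$. Hence $A(x)=\sum_{j\le\rho(x)}\kappa_j$ satisfies
\begin{equation}\label{A}
c\ell^2-C\ell\le A\le C\ell^2 .
\end{equation}

Let $B_1^j$ and $B_2^j$ be the quotients formed from $u^j$. The first is the average
of $-\partial_ru^j_r$ over the segment from $(0,z)$ to $(r,z)$. The second is the
average of $\frac12\partial_zu^j_z$ over the segment from $(r,0)$ to $(r,z)$. Thus
$|B_i^j|\le C(j+2)$ everywhere. If $|x|\le\lambda/6$, then \eqref{far} with $k=2$
gives $|B_i^j-\kappa_j|\le C(j+2)|x|/\lambda$. If $|x|\ge4\lambda$, then
$|B_i^j|\le C(j+2)\lambda^2/|x|^2$. For $B_1^j$ this follows from \eqref{far} with
$k=0$ when $r\ge z$, and with $k=1$ along the segment when $r<z$. For $B_2^j$
exchange the roles of $r$ and $z$. In all cases
\[
|B_i^j-\kappa_j\mathbf 1_{\{j\le\rho\}}|\le C(j+2)e^{-|j-\rho|}.
\]
Summing over $-1\le j\le L+5$, we obtain $|B_i-A|\le C\ell$. Together with
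\eqref{A}, this proves \eqref{Bup}, and also \eqref{Blow} if $N$ is large.
\end{proof}

Fix $T>0$ so small that $10C_0N^2T\le1$ and $c_0NT\le1$, and set
\[
L(t)=\frac1{c_0(T-t)},\qquad\text{so that}\qquad L\ge N,\quad L'=c_0L^2 .
\]
For $0<S<T$ let $\cK_S$ be the set of measurable functions $\xi$ on $(0,S)\times Q$
such that
\[
F_{L(t)}(x)\le\xi(t,x)\le H_{L(t)}(x)\quad\text{a.e.}
\]
By Lemma \ref{strain}, the velocity of any $\xi\in\cK_S$ is bounded and Lipschitz in
space, uniformly in $t$ and $\xi$. Its flow $X$ maps $Q$ onto $Q$. Define
\begin{equation}\label{map}
\eta(x)=\max_{0\le s\le S}F_{L(s)}(X(s,x)),\qquad (\cT\xi)(t,X(t,x))=\eta(x).
\end{equation}
Thus $\eta\in C_c(Q)$, and $\cT\xi$ is the smallest function that is constant along
the flow and lies above $F_{L(t)}$ at every time $t\in[0,S]$.

\begin{lem}\label{traj}
For $\xi\in\cK_S$ and every $t\in[0,S]$ we have
$F_{L(t)}\le(\cT\xi)(t)\le H_{L(t)}$. Moreover, there are positive constants $m$,
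$r_0$ and $C$, independent of $S$ and $\xi$, such that
\begin{equation}\label{eta}
0\le\eta\le Cz^{-1}(1+|\log z|)^m\,\mathbf 1_{\{r\ge r_0,\ |x|\le e\}} .
\end{equation}
\end{lem}

\begin{proof}
The lower bound is immediate. For the rest, consider a trajectory on which
$\eta>0$, and write $\rho(t)$, $\sigma(t)$, $\Psi(t)$, $\ell(t)$ for the values
along it, with $L=L(t)$ in the definition of $\ell$. Put $R=\log(1/r)$. Let $s$ be a
time at which the maximum in \eqref{map} is attained. Then
\begin{equation}\label{ats}
|\sigma(s)|<2,\qquad 0<\rho(s)<L(s)+2,\qquad \eta\le\rho(s)/\Psi(s).
\end{equation}
Along the trajectory, for a.e.\ time,
\begin{equation}\label{odes}
R'=B_1,\qquad \sigma'=B_1+2B_2,\qquad (\log\Psi)'=2(B_2-B_1).
\end{equation}

\emph{Step 1: the size of $\eta$.} Let $E=\{t:\ell(t)\ge N\}$. On $E$ we have
$\sigma'>0$ and $|(\log\Psi)'|\le\sigma'/8$, by \eqref{Blow}. By \eqref{Bup} and the
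choice of $T$, the integral of each $|B_i|$ over the complement of $E$ is at most
$\frac1{10}$. Therefore
\begin{equation}\label{sig}
\sigma(t)\le\tfrac52\qquad\text{for }t\le s,
\end{equation}
and for every $t\in[0,S]$
\begin{equation}\label{Psi}
\Big|\log\frac{\Psi(t)}{\Psi(s)}\Big|
\le\frac18\Big(|\sigma(t)-\sigma(s)|+\frac3{10}\Big)+\frac4{10}
\le\frac{|\sigma(t)|}8+1 .
\end{equation}
Inserting this in \eqref{Theta}, and using $0\le\Theta(\sigma(s))\le6$, we obtain
\begin{equation}\label{rhos}
\rho(t)-3\le\rho(s)\le\rho(t)+|\sigma(t)|+1 .
\end{equation}
Since $1+|\sigma|\le8e^{|\sigma|/8}$, it follows from \eqref{ats}, \eqref{Psi} and
\eqref{rhos} that
\begin{align*}
\eta\,\Psi(t)&\le\big(1+\rho_+(t)\big)\big(1+|\sigma(t)|\big)e^{1+|\sigma(t)|/8}\\
&\le8e\big(1+\rho_+(t)\big)e^{|\sigma(t)|/4}.
\end{align*}

\emph{Step 2: the position of the particle.} To conclude that
$\cT\xi\le H_{L(t)}$ we must show that
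\begin{equation}\label{supp}
-1\le\rho(t)\le L(t)+5,\qquad 0\le t\le S .
\end{equation}
The particle is in the unit ball at time $s$ and travels a distance at most
$C_0T<1$. This gives the left inequality. For $t\ge s$ the right one follows from
\eqref{ats} and \eqref{rhos}, because $L$ is increasing. On $[0,s]$, \eqref{sig}
gives
\begin{equation}\label{Rrho}
\rho\le R=\rho+\tfrac12\log(1+e^{2\sigma})\le\rho+3 .
\end{equation}
Suppose that $t<s$ and $\rho(t)>L(t)+2$. By \eqref{ats} there is a first time
$t_1\in(t,s)$ with $\rho(t_1)=L(t_1)+2$. On $[t,t_1]$ we have $\ell=L\ge N$, and so
$R'\ge c_0L^2=L'$. Hence
\[
\rho(t)-L(t)\le R(t)-L(t)\le R(t_1)-L(t_1)\le5 .
\]
This proves \eqref{supp}.

\emph{Step 3: the initial datum.} By \eqref{supp} and \eqref{Rrho}, the starting
point $x=(r,z)$ satisfies $|x|\le e$ and $r\ge r_0:=e^{-L(0)-8}$. The same two
inequalities give $1\le\ell\le R+2\le11\ell$ on $[0,s]$. On $E\cap[0,s]$ we thus have
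\[
\frac d{dt}\log(R+2)=\frac{B_1}{R+2}\ge\frac{c_0}{11}\,\ell .
\]
On $[0,s]\setminus E$ this derivative is at least $-C_0N^2$, and $\ell\le N$.
Integrating, we get
\[
\int_0^s\ell\,dt\le\frac{11}{c_0}\log(\rho(s)+5)+C .
\]
By \eqref{Bup} and \eqref{odes}, $|(\log\Psi)'|\le2C_0\ell$. With $m=1+22C_0/c_0$,
it follows that
\[
\eta\le\frac{\rho(s)}{\Psi(0)}\,\frac{\Psi(0)}{\Psi(s)}
\le\frac{C(\rho(s)+5)^m}{r_0^2\,z}.
\]
Finally $\rho(s)\le C(1+|\log z|)$, by \eqref{rhos} at $t=0$ and $r_0\le r\le e$.
This proves \eqref{eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The equations are invariant under $u(t,x)\mapsto\gamma u(\gamma t,x)$, so it is
enough to treat the time $T$ fixed above.

\emph{Step 1: a fixed point.} Fix $S<T$. Identify $\xi\in\cK_S$ with
$\xi/H_{L(S)}$ in $L^\infty\big((0,S)\times\{H_{L(S)}>0\}\big)$, and use the
weak-$*$ topology of this space. Then $\cK_S$ is nonempty, convex, compact and
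metrizable, and $\cT\cK_S\subset\cK_S$ by Lemma \ref{traj}.

We check that $\cT$ is continuous. Let $\xi_n\to\xi$ in $\cK_S$, with velocities
$u_n$ and $u$. The integral \eqref{oddBS} converges absolutely for $H_{L(S)}$, so
$u_n(\cdot,x)\to u(\cdot,x)$ weakly-$*$ in $L^\infty(0,S)$ for every $x$. Fix
$(t,x)$, and let $\gamma_n$ be the trajectory of $u_n$ with $\gamma_n(t)=x$. These
curves are uniformly Lipschitz. Let $\gamma$ be the uniform limit of a subsequence.
Approximating $\gamma$ by step functions, and using the uniform Lipschitz bound on
$u_n$ and $u$, we find along the subsequence that
\[
\int_t^su_n(\tau,\gamma_n(\tau))\,d\tau\longrightarrow
\int_t^su(\tau,\gamma(\tau))\,d\tau,\qquad 0\le s\le S .
\]
So $\gamma$ is the trajectory of $u$ through $(t,x)$, and the whole sequence
converges to it. Hence
\[
(\cT\xi_n)(t,x)=\max_{0\le s\le S}F_{L(s)}(\gamma_n(s))\longrightarrow(\cT\xi)(t,x).
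\]
By dominated convergence, $\cT\xi_n\to\cT\xi$ in $\cK_S$.

The Schauder--Tychonoff theorem now gives $\xi^S\in\cK_S$ with $\cT\xi^S=\xi^S$. We
use its continuous representative \eqref{map}. It is transported by its own
velocity $u^S$, and its initial value $\eta^S\in C_c(Q)$ satisfies \eqref{eta}. The
flow preserves $r\,drdz$, so the measures $r\xi^S(t)\,drdz$, extended oddly, satisfy
\eqref{cont}. Thus $u^S$ is the solution of Theorem \ref{T1} with datum $\eta^S$,
restricted to $[0,S]$. By Lemma \ref{strain}, for $0\le t\le S$,
\begin{gather}
\|u^S(t)\|_{L^\infty}\le C_0,\qquad \|\nabla u^S(t)\|_{L^\infty}\le C_0L(t)^2,
\label{fin1}\\
u^S_r(t,x)\le-c_0L(t)^2\,r\qquad\text{for }|x|\le e^{-L(t)} .\label{fin2}
\end{gather}

\emph{Step 2: the limit $S\uparrow T$.} By \eqref{liouville}, $u^S(0)$ is given by
\eqref{u0} with $\eta^S$ in place of $\xi_0$. By \eqref{eta}, it is bounded in every
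$W^{2,p}$, $1<p<\infty$, uniformly in $S$. Fix $S_0<T$. By \eqref{fin1} and Lemma
\ref{persist}, the fields $u^S$ with $S\ge S_0$ are strong solutions, bounded in
$L^\infty(0,S_0;W^{2,p})$ for every $1<p<\infty$. Lemma \ref{strong} and a diagonal
argument give $S_n\uparrow T$ such that $u^{S_n}$ converges in
$C([0,S_0];C^1_{loc})$, for every $S_0<T$, to a strong solution $u$ on $[0,T)$. This
solution inherits the $W^{2,p}$ bounds, as well as \eqref{fin1} and \eqref{fin2}.

After passing to a further subsequence, the quotients of $\eta^{S_n}$ by the right
side of \eqref{eta} converge weakly-$*$ in $L^\infty$. This defines a limit
$\xi_0\in\cO_m$, which vanishes for $r<r_0$. When the field $w_0$ in \eqref{u0} is
paired with a test field, the datum is integrated against a function of size
$O(|z|)$, and $|z|$ times the right side of \eqref{eta} is integrable. So the fields
$w_0$ formed from $\eta^{S_n}$ converge weakly in $L^2$ to the one formed from
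$\xi_0$. Consequently $u(0)$ is the velocity \eqref{u0} of $\xi_0$. By Lemma
\ref{strong}, $u$ is the only strong solution with this initial velocity.

\emph{Step 3: the singularity.} Since $u_r=0$ on the axis, \eqref{fin1} and
\eqref{fin2} give
\[
c_0L(t)^2\le\|\nabla u(t)\|_{L^\infty}\le C_0L(t)^2,
\]
which is \eqref{rate}. The plane $z=0$ is invariant under the flow. Take a particle
in it with $0<r(0)<e^{-L(0)}$, and let $R=\log(1/r)$. As long as $R\ge L$,
\eqref{fin2} gives $R'\ge c_0L^2=L'$. So $R-L$, which is positive at $t=0$, never
decreases. The disc $\{z=0,\ r<e^{-L(0)}\}$ is therefore carried into the ball of
radius $e^{-L(t)}=e^{-1/(c_0(T-t))}$ about the origin. The theorem is proved.
\end{proof}

\end{document}
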